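\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Five-valent convex polyhedra: constraints on the faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that Euler's relation is the only condition for the existence of a $5$-valent convex polyhedron with prescribed face sizes, provided that the number of faces whose size is not a multiple of $3$ exceeds an absolute constant. When there are at most three such faces we find further constraints. They give a complete criterion if there is at most one such face, or if there are two and their sizes are congruent modulo $3$.
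\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}

A convex $3$-polytope is \emph{$5$-valent} if five edges meet at each vertex. If such a polytope has $V$ vertices and $p_k$ faces with $k$ sides, then Euler's relation gives
\begin{equation}\tag{E}\label{euler}
p_3=20+\sum_{k\ge4}(3k-10)p_k,\qquad V=12+2\sum_{k\ge4}(k-3)p_k .
\end{equation}
Thus the numbers $p_k$ with $k\geq4$ determine $p_3$, and \eqref{euler} puts no restriction on them.

\begin{notation}
A \emph{list} is an unordered tuple $K=(k_1,\dots,k_n)$ of integers $k_i\ge4$. It is \emph{realizable} if it consists of the sizes of the non-triangular faces of a $5$-valent convex $3$-polytope. An entry is \emph{exceptional} if it is not divisible by $3$, and $m=m(K)$ is the number of exceptional entries. We set $a_i=k_i-3$ and $H=\frac12\sum_i a_i$.
\end{notation}

\begin{question}[Existence of $5$-valent polytopes]\label{q}
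Which lists are realizable?
\end{question}

\subsection{Context and known results}

For $3$-valent polytopes, Euler's relation does not involve $p_6$, and Eberhard \cite{eberhard} proved that each of its solutions is realized for some value of $p_6$. Gr\"unbaum \cite{grunbaum} obtained the analogous statement for $4$-valent polytopes, with $p_4$ in place of $p_6$. The general problem of realizing given face sizes remains open; see \cite{dgms}. In the $5$-valent case every face size appears in \eqref{euler}, so that no kind of face can be added for free.

The basic existence result in this case is the following.

\begin{theorem}[Fisher \cite{fisher}]\label{fisher}
Every list with at least six entries equal to $4$ is realizable.
\end{theorem}

See also Trenkler \cite{trenkler}. Manecke \cite{manecke} showed that, for any list $K$ and any $k\geq4$ prime to $3$, there are infinitely many $c$ such that $K$ becomes realizable after adding $c$ copies of $k$. Lists with at most three entries, all equal, were studied by Dutour Sikiri\'c, Deza and Shtogrin \cite{dds}.

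On the negative side, no list with $m=1$ is realizable. Results of this kind go back to Gr\"unbaum \cite{grunbaum} and Malkevitch \cite{malkevitch}. They were explained in terms of holonomy by Fisk \cite{fisk} and Izmestiev \cite{izmestiev}, and in terms of Belyi functions by Pakovich \cite{pakovich}.

The existence theorems of Fisher and Manecke need several faces of one and the same size. In this paper we remove that requirement.

\subsection{Main results}

Our main result answers Question \ref{q} for all lists with enough exceptional entries.

\begin{maintheorem}[Existence of polytopes]\label{A}
There is an absolute constant $m_0$ such that every list with at least $m_0$ exceptional entries is realizable.
\end{maintheorem}

The entries may all be different, and one of them may be arbitrarily large compared with the others. As a special case, Manecke's statement for $5$-valent polytopes holds for \emph{every} $c\ge m_0$, with a bound independent of $K$ and $k$.

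The second result shows that a hypothesis on $m$ is needed. If $m\in\{0,2,3\}$, there is a unique way of splitting the indices of the exceptional entries into two unordered, possibly empty, sets $I,J$ with $\sum_I k_i\equiv\sum_J k_i \pmod 3$.

\begin{maintheorem}[Holonomy constraints]\label{B}
Let $K$ be a list with $m\le3$.
\begin{itemize}
\item[(a)] If $m=1$, or if $m\in\{0,2\}$ and $H\notin\ZZ$, then $K$ is not realizable.
\item[(b)] If $K$ is realizable and $H\in\ZZ$, then
\begin{gather}
\max\Big(\sum_{I}k_i,\ \sum_J k_i\Big)\le H+3, \tag{C1}\label{C1}\\
a_j+\min\Big(\sum_I a_i,\ \sum_J a_i\Big)\le H\quad\text{whenever } 3\mid k_j. \tag{C2}\label{C2}
\end{gather}
\item[(c)] Suppose that $m=0$, or that $m=2$ and the two exceptional entries are congruent modulo $3$. If $H\in\ZZ$ and \eqref{C1}, \eqref{C2} hold, then $K$ is realizable.
\end{itemize}
\end{maintheorem}

Part (a) follows from the works quoted above, and \eqref{C1} is an instance of Eremenko's condition for spherical metrics with coaxial holonomy \cite{eremenko}. Our proof of \eqref{C2} uses the fact that two faces of a convex polytope meet properly. For example, \eqref{C2} excludes the list $(5,5,9)$, which satisfies \eqref{C1}.

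By \eqref{euler}, the lists corresponding to $V=12+2N$ are in bijection with the partitions of $N$. Let $p(N)$ be their number.

\begin{maincorollary}[Number of non-realizable lists]\label{C}
At most $p(N)^{1/\sqrt3+o(1)}$ of the lists with $\sum a_i=N$ are not realizable. The exponent $1/\sqrt3$ is attained when $N$ runs through the integers not divisible by $6$.
\end{maincorollary}

For comparison, Theorem \ref{fisher} leaves a proportion of order $N^{-1/2}$ of the lists undecided.

\begin{remark}
We do not answer Question \ref{q} in full. For $3\le m<m_0$, and for $m=2$ with non-congruent exceptional entries, we obtain no criterion. Our constant $m_0$ is effective but very large, while Theorem \ref{B} only shows that $m_0\geq4$.
\end{remark}

To prove Theorem \ref{A}, we first observe that any $2$-connected plane map with all degrees at least $3$ gives a $5$-valent polytope, its snub, in which both the vertices and the faces of the map become faces. In such a map, two entries that are congruent modulo $3$ can be created together, at the price of adding their difference to one existing vertex. Pairing off the entries leaves a few of them to be dealt with.

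If all entries are bounded, one exceptional value occurs many times, and we use it to build a map containing the leftover entries. Otherwise, we obtain each large leftover entry by merging two opposite faces of a snub. This last operation lets a single face grow without any other face growing with it.

\subsection{Structure of the paper}

Parts (a) and (b) of Theorem \ref{B} are proven in Section \ref{sec:hol}. Sections \ref{sec:frames} and \ref{sec:moves} introduce snubs and local moves, and Section \ref{sec:tri} proves part (c). Section \ref{sec:equal} treats lists with many equal entries. The merging operation is described in Section \ref{sec:merge} and applied in Section \ref{sec:large}. The proofs of Theorem \ref{A} and Corollary \ref{C} are completed in Section \ref{sec:end}.

\section{Holonomy constraints}\label{sec:hol}

\subsection{Polyhedral maps and spherical metrics}

\begin{notation}
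A \emph{map} is a connected graph embedded in the sphere, with multiple edges allowed. The \emph{degree} or \emph{size} $|F|$ of a face is its number of sides. A map is \emph{polyhedral} if all vertices and faces have degree at least $3$, every face is bounded by a cycle, and any two faces \emph{meet properly}, that is, in the empty set, a vertex or an edge. Polyhedral maps are exactly the simple $3$-connected plane graphs. By Steinitz's theorem, they are the boundary complexes of convex $3$-polytopes.
\end{notation}

Let $P$ be a $5$-valent polyhedral map with list $K$. Give each triangle of its barycentric subdivision the shape of the spherical triangle with angles $\pi/5$, $\pi/2$, $\pi/3$, placed at the vertex, the edge midpoint and the face centre respectively. We obtain a metric of curvature $1$ on the sphere, with a conical point of angle $2\pi k_i/3$ at the centre of each non-triangular face.

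The developing map sends vertices, edges and faces of $P$ to those of the spherical icosahedron. The holonomy lies in the rotation group of the icosahedron. Around an exceptional face it is a rotation of order $3$, and around any other face it is trivial.

We use the following result.

\begin{theorem}[Mondello--Panov {\cite[Theorem A]{mp}}]\label{mp}
Suppose that the sphere carries a metric of curvature $1$ with conical angles $2\pi\theta_1,\dots,2\pi\theta_n$. Then the $\ell^1$ distance from $(\theta_1-1,\dots,\theta_n-1)$ to the set of integer vectors with odd coordinate sum is at least $1$. If it equals $1$, then all holonomy rotations have a common axis.
\end{theorem}

\begin{lemma}[Cyclic holonomy]\label{cyclic}
We have $m\ne1$. If $m\in\{0,2\}$, or if $m=3$ and $H\in\ZZ$, then the holonomy is contained in the group of order $3$ of rotations about the axis through two opposite faces of the icosahedron.
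\end{lemma}

\begin{proof}
The holonomy is generated by $m$ rotations of order $3$ whose product is the identity. This proves the statements for $m\le2$. For $m=3$, let $n_i$ be the integer nearest to $\theta_i-1=a_i/3$. Then $\sum|a_i/3-n_i|=1$ and $\sum a_i\equiv\sum n_i+3\pmod2$. If $H\in\ZZ$, the sum $\sum n_i$ is odd, and equality holds in Theorem \ref{mp}.
\end{proof}

\subsection{Counting sheets}

\begin{proof}[Proof of Theorem \ref{B}(a) and (b)]
By Lemma \ref{cyclic}, we may assume that the holonomy preserves two opposite faces $\mathsf N,\mathsf S$ of the icosahedron. The developing map descends to a branched covering from $P$ to the quotient of the icosahedron by the group of order $3$. The quotient has $4$ vertices, so the degree is $V/4=H+3$. In particular $H\in\ZZ$, which proves (a).

Each exceptional face lies over $\mathsf N$ or $\mathsf S$. The local degree at the centre of a face over $\mathsf N$ or $\mathsf S$ is the size of that face. Hence the sizes of the faces over $\mathsf N$ add up to $H+3$, and likewise for $\mathsf S$. It follows that the exceptional faces over $\mathsf N$ and $\mathsf S$ are indexed by $I$ and $J$, and that \eqref{C1} holds.

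Now let $X$ be a face of size $k_j=3e$. It develops onto a triangle $T$ of the icosahedron, and its boundary winds $e$ times around $\partial T$. Every triangle of the icosahedron meets $\mathsf N$ or $\mathsf S$; say that $T$ has a vertex $w$ on $\mathsf N$.

If $T=\mathsf N$, then $k_j+\sum_I k_i\le H+3$, which implies \eqref{C2}. Otherwise, each of the $e$ vertices of $X$ over $w$ lies on a face over $\mathsf N$. These $e$ faces are distinct, because two non-adjacent vertices of $X$ cannot lie on a second common face. The number of faces over $\mathsf N$ is at most $\frac13(H+3-\sum_I a_i)$. Therefore $k_j\le H+3-\sum_I a_i$, and \eqref{C2} follows again.
\end{proof}

\section{Geometric constructions}

\subsection{Frames and their snubs}\label{sec:frames}

\begin{definition}
A \emph{frame} is a loopless $2$-connected map in which all vertices and faces have degree at least $3$. Its vertices and faces are called \emph{cells}. Its \emph{type} is the list of the degrees larger than $3$ of its cells.
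\end{definition}

The faces of a frame are bounded by cycles, and the dual of a frame is a frame of the same type. The \emph{wheel with $N$ spokes} is the frame given by a pyramid over an $N$-gon. We call the apex its \emph{hub} and the base its \emph{rim}.

We recall the classical \emph{snub} of a frame $G$. Its vertices are the corners of $G$, that is, the incident pairs $(v,F)$ of a vertex and a face. The corners of each cell of $G$ span a polygon, which we denote by the same letter as the cell. The four corners along an edge of $G$ span a quadrilateral. We split it into two triangles by joining the two corners that lie on the left of the edge when it is traversed away from their vertex. Every corner receives exactly one such diagonal, so the snub is $5$-valent.

\begin{lemma}[Snubs are polyhedral]\label{snub}
The snub of a frame is polyhedral. Hence the type of a frame is realizable.
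\end{lemma}

\begin{proof}
The polygons of two vertices, or of two faces, are disjoint. Those of a vertex and a face share at most one corner. The quadrilateral of an edge meets the polygon of a cell in a side, if at all. If the quadrilaterals of two edges shared two corners, these edges would either be the only two at some vertex or bound a digon, and both cases are excluded. So all these polygons meet properly, and adding the diagonals preserves this property.
\end{proof}

\subsection{Local moves}\label{sec:moves}

A \emph{diamond with tips $u,v$} consists of two new adjacent vertices, each joined to both $u$ and $v$. We use the following moves.

\begin{itemize}
\item \emph{Parallel diamond} along an edge $uv$ inside an adjacent face $F$. Draw a diamond with tips $u,v$ in $F$. This adds $2$ to the degrees of $u$ and $v$, and $1$ to that of $F$.
\item \emph{Slit} along $uv$. Double the edge and draw a diamond with tips $u,v$ between the two copies. This adds $3$ to $u$ and to $v$.
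\item \emph{Series diamond} at the end $u$ of an edge $uv$. Subdivide the edge by a vertex $w$ and replace $uw$ by a diamond with tips $u,w$. This adds $1$ to $u$, and $2$ to both faces along the edge.
\item \emph{Dual slit} across an edge. Subdivide the edge twice and replace the middle part by a diamond. This adds $3$ to both faces along the edge.
\item \emph{Stacking} in a triangular face. Join a new interior vertex to the three corners. This adds $1$ to each of them.
\item \emph{Widening} a triangular face $vxy$ at $v$. Subdivide $xy$ and join the new vertex to $v$. This adds $1$ to $v$ and to the face across $xy$. The move can be repeated, using one of the two new triangles.
\end{itemize}

Each move is a sequence of subdivisions of edges and insertions of edges between distinct vertices, and all new cells have degree $3$. So frames are turned into frames.

Two frames can also be \emph{glued along edges} $uv$ and $u'v'$: double both edges, remove the two digons and identify their boundaries. The result is a frame. The degrees of $u$ and $u'$ are added, and so are those of $v$ and $v'$; all other degrees are unchanged. A slit is a gluing with the tetrahedron. These are combinatorial versions of the surgery along a path in \cite{mp}, and chains of slit tetrahedra also appear in \cite{dds}.

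\begin{definition}
A \emph{slot} at a vertex $v$ is a triangular face $vxy$ such that the face across $xy$ is a triangle. It is a \emph{seed} if moreover $v$ has degree $3$ and the face across $vx$ is a triangle.
\end{definition}

\begin{lemma}[Inserting pairs]\label{pairs}
Let $q\ge q'\ge4$ be congruent modulo $3$.
\begin{itemize}
\item[(a)] If $q>q'$ and the vertex $X$ has a neighbour of degree $3$, one can create two cells of degrees $q,q'$ and raise $X$ by $q-q'$. Afterwards $X$ again has a neighbour of degree $3$.
\item[(b)] If $q=q'$ and there is a slot at a vertex of degree $3$, one can create two cells of degree $q$. If the slot is a seed, or if $q\ge5$, the new frame has a seed.
\end{itemize}
No other cell of degree larger than $3$ is changed or created.
\end{lemma}

\begin{proof}
For (a), let $z$ be the neighbour and slit $(q-q')/3$ times along $Xz$. If $a,b$ are the new vertices of the last diamond, then $zab$ is a slot at $z$. Widen it $q'-3$ times. Now $z$ has degree $q$, the former triangle $Xab$ has size $q'$, and $a$ is a neighbour of $X$ of degree $3$.

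For (b), widen the slot $vxy$ at $v$ exactly $q-3$ times. Let $z,z',\dots$ be the new vertices on $xy$, starting from $x$. If $vxy$ was a seed, then $zvx$ is a seed at $z$. If $q\geq5$, then $zvz'$ is a seed at $z$.
\end{proof}

\subsection{Triangulated frames}\label{sec:tri}

\begin{lemma}[Degrees divisible by $3$]\label{tri}
Let $b_1,\dots,b_n$ be positive integers with even sum, none larger than the sum of the others. There is a frame of type $(3+3b_1,\dots,3+3b_n)$ with only triangular faces, which has a vertex of degree $3$.
\end{lemma}

\begin{proof}
For $n=0$ take the tetrahedron. Otherwise let $b_1\ge\dots\ge b_n$. If $n\ge4$, replace $b_1$ and $b_n$ by $b_1-b_n$, and drop this number if it vanishes. The hypotheses are preserved, since $b_{n-1}\ge b_n$. We end with two or three numbers, and these are the weighted degrees of an edge or of a triangle with non-negative integer weights.

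Undoing a step of the reduction either attaches a leaf or adds an isolated edge. So the $b_i$ are the weighted degrees of a graph in which one component grows from that edge or triangle, and the others grow from edges, by attaching leaves.

We build the components one at a time, an edge of weight $w$ being realized by $w$ slits. Start the first component on a face of the tetrahedron. Each of its initial vertices then has a neighbour of degree $3$ of its own, chosen in the new diamonds. To attach a leaf to a vertex $x$, slit along the edge from $x$ to its own neighbour. The last diamond provides new own neighbours for $x$ and for the leaf. When a component is finished, start the next one on the edge between the two new vertices of the last diamond.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(c)]
If $m=0$, apply Lemma \ref{tri} to the numbers $a_i/3$, and then Lemma \ref{snub}.

If $m=2$, let $k_1\ge k_2$ be the exceptional entries. Consider the numbers $a_j/3$ for $j\ge3$, together with $(a_1-a_2)/3$ if it is positive. Their sum is even because $H\in\ZZ$, and \eqref{C1}, \eqref{C2} say that none exceeds the sum of the others. The frame given by Lemma \ref{tri} has a vertex of degree $3+a_1-a_2$. Widening a triangle $a_2$ times at this vertex gives a frame of type $K$.
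\end{proof}

\subsection{Many faces of the same size}\label{sec:equal}

The goal of this section is the following statement.

\begin{proposition}[Filling with $k$-gons]\label{fill}
Let $k\ge5$ be prime to $3$, let $L$ be a list and let $\varepsilon\in\{0,1\}$. For some $c\equiv\varepsilon\pmod2$ there is a frame with a seed whose type consists of $L$ and $c$ copies of $k$.
\end{proposition}

We will subdivide the rim of a wheel and, dually, its hub.

\begin{definition}
A \emph{filling} of an $N$-gon is a subdivision of it by a loopless $2$-connected graph such that all inner faces have size at least $3$, all interior vertices have degree $3$, and each boundary vertex carries either $0$ or $k-3$ interior edges. Boundary vertices of the first kind are called \emph{bare}. The \emph{type} of the filling consists of the sizes larger than $3$ of its inner faces, and of one copy of $k$ for each boundary vertex that is not bare.
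\end{definition}

\begin{lemma}[Two fillings make a frame]\label{two}
Let $D_1,D_2$ be fillings of the $N$-gon. Suppose that $D_1$ has a bare vertex and $D_2$ has two consecutive bare vertices. Then there is a frame with a seed whose type consists of the types of $D_1,D_2$ and two more copies of $k$.
\end{lemma}

\begin{proof}
Put $D_1$ in the rim of the wheel with $N$ spokes. In the dual frame, the hub becomes a face bounded by $N$ vertices of degree $3$, which correspond to the triangles of the wheel. Put $D_2$ in this face and dualize again. The type of the resulting frame is the union of the two types.

The two bare vertices of $D_2$ give two adjacent triangles of the wheel that remain triangles. Rotate $D_1$ so that a bare vertex is the corner of one of them opposite to their common spoke. This is a slot at a vertex of degree $3$. Now apply Lemma \ref{pairs}(b) with $q=k$.
\end{proof}

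\begin{proof}[Proof of Proposition \ref{fill}]
We start from polygons glued to one another along \emph{chords} in a tree-like way. Polygons of sizes $t_1,\dots,t_s$ form an $N$-gon with $N=2+\sum(t_i-2)$. We will choose $D_2$ so that it contains $L$ and $N$ is large, and then find $D_1$ with the same $N$ and with either parity of the number of copies of $k$.

\medskip\noindent\emph{Case $k\equiv1\pmod3$.}
Glue polygons of size at least $4$ in a row, along pairwise disjoint chords. Arrange that each $t$-gon other than the first and the last has $t-4$ consecutive bare vertices. Slitting $(k-4)/3$ times along every chord gives a filling, in which each chord contributes two copies of $k$.

For $D_2$, use the entries of $L$ and many $k$-gons. Since $k\geq7$, there are two consecutive bare vertices.

For $D_1$, use $s$ copies of the $k$-gon. Before slitting, attach a triangle to $e\le s-2$ of them, along a boundary edge with bare ends. Then $N=2+s(k-2)+e$. For large $N$ this can be solved both with $s=\lfloor\frac{N-2}{k-2}\rfloor$ and with $s$ one less. The number of copies of $k$ in the type of $D_1$ is congruent to $s$ modulo $2$, so both parities occur.

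\medskip\noindent\emph{Case $k\equiv2\pmod3$.}
Glue polygons $F_1,\dots,F_s$ in a row, with $s\ge8$, so that the chords form a path $x_0x_1\cdots x_{s-1}$. Here $x_{i-1}x_i$ separates $F_i$ from $F_{i+1}$. A $t$-gon other than $F_1,F_s$ has $t-3$ consecutive bare vertices. Let the first three and the last three polygons be triangles.

Insert a series diamond at $x_0$ on the first chord, and one at $x_{s-1}$ on the last chord. Now every $x_i$ carries two interior edges, and $F_1,F_2,F_{s-1},F_s$ are pentagons. For $k=5$ this is a filling.

For $k\ge8$ we require $s$ to be even. The edges
\[
x_0x_2,\quad x_1x_3,\quad x_4x_5,\ x_6x_7,\ \dots,\ x_{s-6}x_{s-5},\quad x_{s-4}x_{s-2},\quad x_{s-3}x_{s-1}
\]
form a perfect matching of the $x_i$; the first two and the last two are boundary edges. Slit $(k-5)/3$ times along each of them, keeping the new parts inside the polygon. Perform as many dual slits between $F_1$ and $F_2$, and between $F_{s-1}$ and $F_s$. We obtain a filling. For every $k\geq5$ of this case, its type consists of the original non-triangular polygons and $s+4$ copies of $k$.

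For $D_2$, use the entries of $L$, one $k$-gon and many triangles, with $s$ even.

For $D_1$, use $j\in\{1,2\}$ copies of the $k$-gon and triangles, so that $s=N-2-j(k-3)$. If $k\ge8$ and this number is odd, replace one $k$-gon by a $(k-1)$-gon and use one more triangle. Restore the size $k$ by a parallel diamond along a boundary edge of the $(k-1)$-gon with bare ends, and slit $(k-5)/3$ times along that edge. This contributes two more copies of $k$.

The number of copies of $k$ in the type of $D_1$ is congruent modulo $2$ to $j$ if $k\geq8$, and to $N+j$ if $k=5$. So both parities occur.

\medskip
In both cases $D_1$ has a bare vertex, and we conclude by Lemma \ref{two}.
\end{proof}

\subsection{Merging two faces}\label{sec:merge}

\subsubsection{Zigzags and caps}

\begin{definition}
A \emph{zigzag} from a face $X$ to a face $Y$ of a polyhedral map is a sequence of triangular faces
\[
T_1=AA'B,\qquad T_2=ABC,\qquad T_3=BCD',\qquad T_4=CDD',
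\]
where $AA'$ is a side of $X$ and $DD'$ is a side of $Y$. It crosses the edges
\[
e_0=A'A,\qquad e_1=BA,\qquad e_2=BC,\qquad e_3=D'C,\qquad e_4=D'D,
\]
each written with its \emph{left} end first.

A \emph{cap} is a $5$-valent polyhedral map with a marked vertex whose faces, in cyclic order, are $F_0,\dots,F_4$, where $F_0,F_2,F_4$ are triangles.
\end{definition}

\begin{lemma}[Zigzags in a snub]\label{zig}
Let $X$ be a vertex of a frame and let $Y$ be a face not containing it. Suppose that there is a triangular face $t=Xuu'$ with $uu'$ on $Y$. Then the snub has a zigzag from $X$ to $Y$, and no face of the snub meets both $X$ and $Y$.
\end{lemma}

\begin{proof}
Name $u,u'$ so that the diagonal belonging to $uu'$ joins $(u,t)$ to $(u',Y)$. Let $t'$ be the other face along $Xu'$. Take
\[
A=(X,t),\quad A'=(X,t'),\quad B=(u',t),\quad C=(u,t),\quad D=(u,Y),\quad D'=(u',Y).
\]
The faces of the snub that meet $X$ come from faces and edges of the frame at $X$. Those that meet $Y$ come from vertices and edges on $Y$. No edge is of both kinds.
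\end{proof}

\begin{lemma}[Existence of caps]\label{caps}
Let $q_1\ge\dots\ge q_g\geq4$. Suppose that either $g=4$ and all $q_i\equiv1\pmod3$, or $g=6$ and all $q_i\equiv2\pmod3$. Put $\delta=q_1-q_2+\dots-q_g$. There is a cap with
\[
|F_3|=q_1-\delta-1,\qquad |F_1|=q_g-1,
\]
whose other non-triangular faces have sizes $q_2,\dots,q_{g-1}$.
\end{lemma}

\begin{proof}
At a vertex $(v,F)$ of a snub, the polygons $v$ and $F$ are separated by one triangle on one side and by two on the other. So it suffices to find a frame in which a vertex $v$ of degree $q_1-\delta-1$ lies on a face $F$ of size $q_g-1$, and the other cells of degree larger than $3$ have degrees $q_2,\dots,q_{g-1}$.

Let $\beta=4$ if $g=4$, and $\beta=5$ if $g=6$. We first give a frame with a chain of cells $Z_1=v,\,Z_2,\dots,Z_g=F$. The two end cells have degree $\beta-1$, the other cells of the chain have degree $\beta$, and all remaining cells have degree $3$. Any two consecutive cells of the chain can be raised by $3$ together, independently of the other pairs.

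\emph{Case $g=4$.} Take the wheel with $4$ spokes. The chain consists of a rim vertex $v$, the hub, the rim, and a triangle $F$ at $v$. The three raising operations are a slit along the spoke at $v$, three widenings at the hub in the triangle opposite to $F$, and a dual slit across the rim edge of $F$.

\emph{Case $g=6$.} Take a tetrahedron with vertices $v,u,u',c$, and let $F=vuu'$, $f=vuc$, $f'=vu'c$. Insert a parallel diamond along $uu'$ inside $F$, and a series diamond at $v$ on the edge $vc$. The chain is $v,u',u,f',f,F$. The five raising operations are a slit along $vu'$, a slit along $u'u$, three widenings of $uu'c$ at $u$, a dual slit across the edge common to $f$ and $f'$, and a dual slit across $vu$.

Now put $b_i=(q_i-\beta)/3$, and raise the pair $Z_i,Z_{i+1}$ exactly $b_{i+1}-b_{i+2}+\dots\pm b_g\geq0$ times. This gives the required degrees, and $v$ still lies on $F$.
\end{proof}

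\subsubsection{Cut-and-paste along a zigzag}

\begin{proposition}[Merging]\label{merge}
Let $P$ be a $5$-valent polyhedral map with a zigzag from $X$ to $Y$, and suppose that no face meets both $X$ and $Y$. Let $Q',Q''$ be caps, and let $\delta',\delta''\ge0$ be multiples of $3$. There is a $5$-valent polyhedral map whose non-triangular faces are:
\begin{itemize}
\item a face $W$ of size $|X|+|Y|+4+\delta'+\delta''$;
\item four faces of sizes $|F_1'|+1$, \ $|F_3'|+1+\delta'$, \ $|F_1''|+1$, \ $|F_3''|+1+\delta''$;
\item the remaining non-triangular faces of $P,Q',Q''$.
\end{itemize}
The faces of $P$ other than $X,Y,T_1,\dots,T_4$ are unchanged. The vertices of $P$ on $W$ are those of $X$ and $Y$, and the vertices of $P$ on any other new face lie in a single $T_i$.
\end{proposition}

\begin{proof}
The hypothesis implies that $X$ and $Y$ are disjoint and that $B,C$ lie on neither of them.

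\medskip\noindent\emph{Step 1: the case $\delta'=\delta''=0$.}
Delete $e_0,\dots,e_4$. In the resulting face, draw $Q'$ and $Q''$ without their marked vertices, reflecting them if necessary. Let $y_i$ be the neighbour of the marked vertex of $Q'$ along the edge between $F_i'$ and $F_{i+1}'$, with indices modulo $5$. Join $y_i$ to the left end of $e_i$. In the same way, join the $i$-th neighbour in $Q''$ to the right end of $e_{4-i}$. The new map is $5$-valent.

The remnants of $X,Y,F_0',F_0''$ form a face $W$ of size $|X|+|Y|+4$. For $1\le i\le4$, the remnant of $F_i'$ and the left part of $T_i$ form a face $L_i$. These left parts are
\[
\{A',B\},\qquad\{B\},\qquad\{B,D'\},\qquad\{D'\}.
\]
So $|L_1|=|F_1'|+1$ and $|L_3|=|F_3'|+1$, while $L_2$ and $L_4$ are triangles. Symmetrically, there are faces $R_1,\dots,R_4$ on the right. All these faces are bounded by cycles.

Consecutive faces in the cyclic sequence $W,L_1,\dots,L_4$ meet in exactly one new edge. Moreover $L_1\cap L_3=\{B\}$ and $W\cap L_3=\{D'\}$, and the other non-consecutive pairs are disjoint. The same holds on the right, and every $L_i$ is disjoint from every $R_j$.

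An unchanged face meets a new face within its intersection with a single old face; for $W$, this uses the hypothesis on $X$ and $Y$. If that intersection is an edge, it has not been deleted, so it belongs entirely to one new face. Hence the map is polyhedral.

\medskip\noindent\emph{Step 2: raising $W$ and $L_3$ by $3$.}
The path of faces $W,L_1,L_2,L_3$ crosses three edges. Cutting them splits each of $L_1,L_2$ into two parts. Call \emph{inner} the side of the path that contains $B$, and \emph{outer} the other side. We have the following properties.
\begin{itemize}
\item[$(*)$] The inner part of $L_1$ has two vertices. The face $L_2$ is a triangle whose inner part is one vertex, and $L_1\cap L_3$ is this vertex. The faces $W$ and $L_2$ are disjoint.
\end{itemize}

In the icosahedron, take four consecutive triangles $W^\circ,L_1^\circ,L_2^\circ,L_3^\circ$ of the band between two opposite vertex stars. With a suitable naming of the sides, $L_1^\circ$ has two inner vertices and $L_2^\circ$ has one. Then $W^\circ\cap L_2^\circ$ is the outer vertex of $L_1^\circ$, the set $L_1^\circ\cap L_3^\circ$ is the inner vertex of $L_2^\circ$, and $W^\circ\cap L_3^\circ=\emptyset$.

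Cut both spheres along these paths, and glue the inner bank of each to the outer bank of the other, reconnecting the cut edges. The result is a $5$-valent map on the sphere. Its new faces are $\widehat W=W\cup W^\circ$ and $\widehat L_3=L_3\cup L_3^\circ$, of sizes $|W|+3$ and $|L_3|+3$, together with
\[
\Delta_i=(L_i)_{\rm inner}\cup(L_i^\circ)_{\rm outer},\qquad
\widehat L_i=(L_i^\circ)_{\rm inner}\cup(L_i)_{\rm outer}\qquad(i=1,2).
\]
The $\Delta_i$ are triangles, and $|\widehat L_i|=|L_i|$.

Consecutive faces along each of the two seams meet in one new edge, and each $\Delta_i$ is disjoint from $\widehat L_1$ and $\widehat L_2$. By $(*)$, each of the sets
\[
\widehat W\cap\Delta_2,\qquad\Delta_1\cap\widehat L_3,\qquad\widehat L_1\cap\widehat L_3
\]
is a single vertex, and $\widehat W\cap\widehat L_2=\emptyset$. Finally $\widehat W\cap\widehat L_3=W\cap L_3$. Unchanged faces are treated as in Step 1. So the map is polyhedral.

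The path $\widehat W,\widehat L_1,\widehat L_2,\widehat L_3$ satisfies $(*)$ again. We perform this operation $\delta'/3$ times on the left, and symmetrically $\delta''/3$ times on the right.
\end{proof}

If the caps come from Lemma \ref{caps} and $\delta',\delta''$ are the corresponding alternating sums, then the caps contribute faces of exactly the sizes $q_1,\dots,q_g$.

\subsection{Lists with a large entry}\label{sec:large}

\begin{proposition}[Large maximal entry]\label{large}
Let $K$ be a list with $m\ge20000$ whose largest entry $M$ is at least $2000$. Then $K$ is realizable.
\end{proposition}

\begin{proof}
We divide the entries into groups, each headed by a large entry called its \emph{leader}. Every leader will be obtained by merging the hub and the rim of a wheel.

\medskip\noindent\emph{Step 1: grouping the entries.}
Set aside one copy of $M$. Sort the other exceptional entries into $800$ classes, according to their residue modulo $3$ and to a subdivision of $(0,M]$ into $400$ equal intervals. Since $m-1\geq800\cdot19+18\cdot20$, we can remove $18$ disjoint \emph{kits}, each consisting of $20$ entries of one class.

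Sort all remaining entries, including $M$, into twelve boxes, according to their residue modulo $3$ and to the intervals
\[
(M/2,M],\qquad(M/4,M/2],\qquad(M/8,M/4],\qquad(0,M/8].
\]
Below, \emph{pairing off} a set of entries means ordering it decreasingly and pairing the first with the second, the third with the fourth, and so on.

In each non-empty box above $M/8$, the largest entry is a leader. Pair off the other entries and assign the pairs to this leader. If one entry is left over, it is a leader too. There are at most $18$ leaders, and $M$ is one of them.

Pair off each of the three lowest boxes and assign the pairs to $M$. Assign to $M$ also the leftover entries of these boxes, which we call \emph{singles}. There are at most three singles.

Give one kit to each leader. Pair off each unused kit and assign its pairs to $M$. Order each used kit decreasingly and cut it into consecutive pieces: two tuples as in Lemma \ref{caps}, followed by at least four pairs.

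The \emph{cost} of a pair $q\geq q'$ is $q-q'$, that of a single $t$ is $t-3$, and that of a tuple is its alternating sum $\delta$. Let $\sigma(h)$ be the total cost assigned to a leader $h$. A kit costs at most $M/400$. The pairs in the box of $h$ cost at most $h/2$. Each of the lowest boxes, together with its single, costs at most $M/8$. Hence
\[
M-\sigma(M)\ge M-\frac M2-\frac{3M}8-\frac{18M}{400}=0.08\,M,
\]
and for any other leader
\[
h-\sigma(h)\ge\frac M{16}-\frac M{400}=0.06\,M .
\]
In all cases $h-\sigma(h)\ge120$.

\medskip\noindent\emph{Step 2: one frame for each leader.}
Arrange the leaders in a row. Let $\nu\le2$ be the number of neighbours of $h$ in the row. Choose $\mu\in\{3,4\}$ and an integer $N$ such that
\begin{equation}\tag{S}\label{size}
h=2N+4+\mu+3\nu+\sigma(h).
\end{equation}
Then $N\ge30$. Take the wheel with $N$ spokes, with hub $X$ and rim $Y$. Choose seven blocks of three consecutive triangles, no two of which share a rim vertex. Leave one block untouched.

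In $\mu$ of the blocks we insert a pair $q\geq q'$ of the kit, in one of the following ways. We call the result a \emph{plug}.
\begin{itemize}
\item Suppose that $q\equiv1\pmod3$. Stack a vertex $c$ in a triangle $Xuu'$. Slit $(q'-4)/3$ times along $uu'$, and $(q-q')/3$ times along $Xu$. Then $u,u'$ have degrees $q,q'$, and $Xuc$ is a slot at $X$.
\item Suppose that $q\equiv2\pmod3$. Insert a series diamond at $X$ on the spoke between two triangles $t,t'$, and let $c,c'$ be the new neighbours of $X$. Perform $(q'-5)/3$ dual slits between $t$ and $t'$, and $(q-q')/3$ dual slits across the rim edge of $t$. Then $t,t'$ have sizes $q,q'$, and $Xcc'$ is a slot at $X$.
\end{itemize}
In both cases the plug raises $\deg X+|Y|$ by $1+q-q'$. It provides a slot at $X$, and an edge $Xc$ whose end $c$ has degree $3$ and does not lie on $Y$.

Create each single $t$ by widening $t-3$ times the slot of a separate plug. Insert all remaining pairs assigned to $h$, including the remaining pairs of its kit, by Lemma \ref{pairs}. For unequal pairs, start from a rim vertex in one more block. For equal pairs, start from a seed in another block, since three consecutive triangles of a wheel contain a seed.

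The vertex $X$ still does not lie on $Y$. If $\delta',\delta''$ are the costs of the two tuples, then
\[
\deg X+|Y|=2N+\mu+\sigma(h)-\delta'-\delta''.
\]

\medskip\noindent\emph{Step 3: gluing the frames.}
Write $X_i,Y_i$ for the hub and the rim belonging to the $i$-th leader $h_i$. Glue consecutive frames along edges $X_ic_i$ and $c_{i+1}X_{i+1}$ provided by plugs, identifying $X_i$ with $c_{i+1}$ and $c_i$ with $X_{i+1}$. Use a different plug for each gluing. Each gluing raises the two hubs by $3$.

We obtain a single frame in which no $X_i$ lies on any $Y_j$. By \eqref{size},
\[
h_i=\deg X_i+|Y_i|+4+\delta_i'+\delta_i''.
\]
The other cells of degree larger than $3$ are exactly those of the pairs and the singles.

\medskip\noindent\emph{Step 4: merging.}
Take the snub of this frame. The faces $X_i$ and $Y_j$ of the snub are all pairwise disjoint. By Lemma \ref{zig}, the untouched blocks give zigzags from $X_i$ to $Y_i$ with no faces in common, and no face meets both $X_i$ and $Y_i$.

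Apply Proposition \ref{merge} to these zigzags one after the other, with the caps that Lemma \ref{caps} associates with the two tuples of each leader. By the last assertion of Proposition \ref{merge}, its hypotheses remain valid for the zigzags not yet used. The merged faces have sizes $h_i$, and the caps supply the entries of the tuples. The final map is polyhedral and has list $K$.
\end{proof}

\subsection{End of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{fill} to every $k$ prime to $3$ with $5\le k<2000$, every list $L$ of distinct integers smaller than $2000$, and both values of $\varepsilon$. These are finitely many choices. Let $c_0\geq10$ bound all the resulting numbers $c$, and put $m_0=2000\,c_0$.

Let $m(K)\ge m_0$. By Proposition \ref{large}, we may assume that all entries are smaller than $2000$. Then some exceptional value $k$ occurs $p_k\ge c_0$ times. If $k=4$, we conclude by Theorem \ref{fisher}.

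Otherwise, let $L$ consist of the values different from $k$ that occur an odd number of times in $K$. There is a frame with a seed whose type consists of $L$ and $c$ copies of $k$, where $c\le p_k$ and $c\equiv p_k\pmod2$. The missing entries of $K$ form equal pairs. Insert them by Lemma \ref{pairs}(b) and apply Lemma \ref{snub}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By Theorem \ref{A}, a non-realizable list corresponds to a partition of $N$ with fewer than $m_0$ parts prime to $3$. There are at most $(N+1)^{m_0}p(\lfloor N/3\rfloor)$ such partitions. Since $\log p(N)\sim\pi\sqrt{2N/3}$, this number is $p(N)^{1/\sqrt3+o(1)}$.

If $3\nmid N$, there are at least $p(\lfloor N/3\rfloor)$ lists with $m=1$. If $N\equiv3\pmod6$, there are $p(N/3)$ lists with $m=0$, and for them $H\notin\ZZ$. None of these lists is realizable, by Theorem \ref{B}(a).
\end{proof}

\section*{List of symbols}

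\begin{tabular}{ll}
$p_k$, $V$ & number of $k$-gonal faces, number of vertices\\
$K=(k_1,\dots,k_n)$ & list of the sizes of the non-triangular faces\\
$a_i$, $H$ & $k_i-3$, and half the sum of the $a_i$\\
$m$ & number of entries not divisible by $3$\\
$I,J$ & splitting of the exceptional entries, for $m\in\{0,2,3\}$\\
$X,Y$ & hub and rim of a wheel, and the corresponding faces of the snub\\
$F_0,\dots,F_4$ & faces around the marked vertex of a cap\\
$\delta$ & alternating sum of the entries of a cap\\
$\sigma(h)$ & total cost assigned to the leader $h$\\
$p(N)$ & number of partitions of $N$
\end{tabular}

\end{document}
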